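\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{problem}{Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Legendrian submanifolds with parallel Ricci tensor]
{Legendrian submanifolds in the unit sphere with conformal Maslov form and
parallel Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Legendrian submanifolds $M^n$ of $\mathbb S^{2n+1}$ whose Maslov form
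is conformal and whose Ricci tensor is parallel. We prove that the second
fundamental form is $C$-parallel, and so obtain an explicit classification, in
each of four cases: $M^n$ is locally symmetric, $M^n$ is closed, $\Ric\geq0$,
or $n\leq22$. Only the second case involves a global hypothesis. The first
extends the theorem of Luo--Xing on constant sectional curvature. The second
classifies the closed Einstein minimal Legendrian submanifolds in every
dimension. Noncompact submanifolds with a negative Einstein factor of dimension
at least $23$ are not settled.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

A basic question of submanifold geometry asks how far the induced metric
determines the immersion. For Legendrian submanifolds of the unit sphere
$\mathbb S^{2n+1}$, or equivalently for Lagrangian submanifolds of
$\mathbb{CP}^n$, the first answers concern minimal submanifolds of constant
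sectional curvature. These are totally geodesic or flat
\cite{CHH21,Eji82,YKI76}. Luo--Xing recently reached the same conclusion under
the weaker assumption of \textit{conformal Maslov form}, which means that the
tangent field $-\varphi H$ associated with the mean curvature vector $H$ is
conformal.

\begin{theoremA}[{\cite[Theorem 1.1]{LX26}}]
A Legendrian submanifold $M^n\subset\mathbb S^{2n+1}$, $n\geq2$, whose Maslov
form is conformal and whose sectional curvature is constant is either totally
geodesic or locally congruent to a flat immersion
$(\alpha_1e^{\mathrm ix_1},\ldots,\alpha_{n+1}e^{\mathrm ix_{n+1}})$, where
$\alpha_a>0$, $\sum\alpha_a^2=1$ and $\sum\alpha_a^2x_a=0$. In both cases the
second fundamental form is $C$-parallel.
\end{theoremA}

Less is known under weaker intrinsic conditions, even for minimal submanifolds.
Cheng--Hu--Moruz--Vrancken \cite{CHMV21} treated products of two space forms,
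and Hu--Li--Xing \cite{HLX22} treated parallel Ricci tensor for $n=3,4$. In
higher dimensions new Einstein examples appear.

\begin{example}\label{exa:1.1}
By a standard immersion we mean the totally geodesic sphere
$\mathbb S^m\subset\mathbb R^{m+1}\subset\mathbb C^{m+1}$, $m\geq2$, or one of
the following orbits, scaled to lie in the unit sphere, where $k\geq3$:
\[
SU(k)/SO(k)\subset S^2\mathbb C^k,\ \ SU(k)\subset\mathbb C^{k\times k},\ \
SU(2k)/Sp(k)\subset\Lambda^2\mathbb C^{2k},\ \ E_6/F_4\subset\mathbb C^{27}.
\]
They are minimal, Legendrian and Einstein with positive scalar curvature, and
their second fundamental forms are $C$-parallel \cite{DLVW12,Nai81}.
\end{example}

The following problem contains all the classification questions above.

\begin{problem}
Determine the Legendrian submanifolds of $\mathbb S^{2n+1}$ that have conformal
Maslov form and parallel Ricci tensor.
\end{problem}

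To state the results we need products of the standard immersions.

\begin{example}\label{exa:1.2}
For $1\leq a\leq r$, let $\psi_a:M_a^{n_a}\to\mathbb S^{2n_a+1}$ be a standard
immersion or the point $1\in\mathbb S^1$. Let $\alpha_a>0$ with
$\sum\alpha_a^2=1$, and put $n+1=\sum(n_a+1)$. The weighted Calabi product is
the immersion into $\mathbb S^{2n+1}$ given by
\begin{equation}\label{eq:Psi}
\Psi=(\alpha_1e^{\mathrm ix_1}\psi_1,\ldots,\alpha_re^{\mathrm ix_r}\psi_r),
\ \ x\in\mathbb R^r,\ \ \sum\alpha_a^2x_a=0.
\end{equation}
\end{example}

Our first theorem replaces constant sectional curvature in Theorem A by the
intrinsic condition $\nabla R=0$.

\begin{theorem}\label{thm:1.1}
Let $M^n$ $(n\geq2)$ be a Legendrian submanifold of $\mathbb S^{2n+1}$ with
conformal Maslov form. The induced metric is locally symmetric if and only if
$M^n$ is locally congruent to an immersion $\Psi$ of Example \ref{exa:1.2}.
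\end{theorem}

\begin{remark}
Theorem \ref{thm:1.1} extends Theorem A and the projective case of
\cite{CHMV21}. Theorem A is used once in the proof, in Proposition
\ref{pro:V}.
\end{remark}

The second theorem assumes only that the Ricci tensor is parallel.

\begin{theorem}\label{thm:1.2}
Let $M^n$ $(n\geq2)$ be a Legendrian submanifold of $\mathbb S^{2n+1}$ with
conformal Maslov form and parallel Ricci tensor. Assume one of the following:
\begin{enumerate}
\item[$(a)$] $M^n$ is closed;
\item[$(b)$] $\Ric\geq0$;
\item[$(c)$] $n\leq22$.
\end{enumerate}
Then the second fundamental form is $C$-parallel, and $M^n$ is locally
congruent to an immersion $\Psi$ of Example \ref{exa:1.2}.
\end{theorem}

\begin{corollary}\label{cor:1.1}
An Einstein Legendrian submanifold of $\mathbb S^{2n+1}$, $n\geq2$, with
conformal Maslov form and Einstein constant $\lambda$ is locally congruent to a
standard immersion or to a flat immersion of Theorem A, provided that it is
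closed, or $\lambda\geq0$, or $n\leq22$.
\end{corollary}

\begin{remark}
Completeness is not assumed in $(b)$ and $(c)$. Case $(c)$ extends the
classification of \cite{HLX22} in the unit sphere from $n\leq4$ to $n\leq22$,
and it does not require minimality. The proofs use only the Gauss and Codazzi
equations, so they also apply to Lagrangian submanifolds of $\mathbb{CP}^n$.
\end{remark}

\begin{remark}
We have not been able to remove $(a)$--$(c)$ altogether. By Propositions
\ref{pro:split} and \ref{pro:ext} and Theorem \ref{thm:5.1}, the only question
left is whether there is a complete noncompact Einstein minimal Legendrian
submanifold with negative scalar curvature and dimension at least $23$.
\end{remark}

Section \ref{sect:2} fixes the notation, and Section \ref{sect:3} treats the
examples. Section \ref{sect:4} reduces the problem to the Einstein minimal case
and develops the two main tools. One is a vector field whose divergence controls
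the derivative of the second fundamental form. The other is a maximum principle
that needs no global hypothesis. The main theorems are proved in Section
\ref{sect:5}.

\section{Preliminaries}\label{sect:2}

Manifolds are connected, and submanifolds may be immersed. For background we
refer to \cite{Bla10,LX26}.

\subsection{Local theory of Legendrian submanifolds}\label{sect:2.1}~

At $z\in\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, the Sasakian structure is given
by $\xi=-\mathrm iz$, $\eta=\ip{\cdot}{\xi}$ and the tangential part $\varphi X$
of $\mathrm iX$. A submanifold $M^n$ is \textit{Legendrian} if $\eta$ vanishes
on it. Let $g=\ip{\cdot}{\cdot}$ be its metric and $h$ its second fundamental
form, and put $K=-\varphi h$. With all indices lowered, $K$ and $P:=\nabla K$
are totally symmetric. The Gauss equation is
\begin{equation}\label{eq:Gauss}
R(X,Y)=\epsilon\,X\wedge Y+[K_X,K_Y],\ \
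(X\wedge Y)Z=\ip YZX-\ip XZY,
\end{equation}
with $\epsilon=1$. Other values $\epsilon>0$ correspond to the sphere of
curvature $\epsilon$. Conversely, every pair $(g,K)$ with these properties is
locally induced by a Legendrian immersion $f$ into that sphere, obtained by
integrating $\nabla df=\mathrm i\,df\circ K-\epsilon gf$.

The form $h$ is \textit{$C$-parallel} exactly when $P=0$. Put
$V:=\operatorname{trace}K=-n\varphi H$. Since $\nabla V$ is symmetric, the
Maslov form is conformal exactly when $\nabla V=\rho I$ for a function $\rho$.

\subsection{Properties of the tensor $K$}\label{sect:2.2}~

We use orthonormal frames and sum over repeated indices. Squared norms are sums
over all components. We regard $K_a=(K_{aij})$ and $P_{ab}=(P_{abij})$ as
symmetric matrices, and set
\[
S_{ab}=\tr(K_aK_b),\ \ \Theta_{abc}=\tr(K_aK_bK_c),\ \
N_{abcd}=\tr(P_{ab}P_{cd}).
\]
The contraction of \eqref{eq:Gauss} is
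\begin{equation}\label{eq:Ric}
\Ric=(n-1)\epsilon I+K_V-S.
\end{equation}
A skew matrix $A$ acts by $(A\cdot K)_{cde}=\mathfrak S_{cde}A_{cf}K_{fde}$,
where $\mathfrak S$ is the cyclic sum. The Ricci identity reads
\begin{equation}\label{eq:U}
\begin{aligned}
U_{ab|cde}&:=\nabla_aP_{bcde}-\nabla_bP_{acde}=(R(e_a,e_b)\cdot K)_{cde}\\
&=\mathfrak S_{cde}\{K_{acx}K_{xby}K_{yde}+\epsilon\delta_{ac}K_{bde}\}
-(a\leftrightarrow b).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:B}
If $\nabla V=\rho I$ and $\nabla\Ric=0$, then $B:=\nabla S=\nabla(K_V)$ is
totally symmetric, and $\tr(P_{ab}K_c)=\frac12B_{abc}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ric}, $B_{abc}=P_{abcd}V_d+\rho K_{abc}$. On the other hand,
$B_{abc}=\tr(P_{ab}K_c)+\tr(P_{ac}K_b)$, so that
$B_{abc}+B_{bac}-B_{cab}=2\tr(P_{ab}K_c)$.
\end{proof}

\section{Weighted Calabi Legendrian immersions}\label{sect:3}

Lagrangian submanifolds of $\mathbb{CP}^n$ with parallel second fundamental form
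were classified by Naitoh (see \cite{Nai81}) and by Dillen--Li--Vrancken--Wang.
Horizontal lifting preserves $(g,K)$, so the result can be stated as follows.

\begin{theoremB}[\cite{DLVW12}]
A Legendrian submanifold of $\mathbb S^{2n+1}$ with $P=0$ is locally congruent
either to a standard immersion or to a product of the form \eqref{eq:Psi} with
$r=2$, in which each factor is a point or a Legendrian immersion with $P=0$.
\end{theoremB}

\begin{proposition}\label{pro:ex}
A Legendrian submanifold $M^n\subset\mathbb S^{2n+1}$ has $P=0$ if and only if
it is locally congruent to some $\Psi$ of Example \ref{exa:1.2}. The metric of
$\Psi$ is locally symmetric with $\Ric\geq0$. It is Einstein if and only if
$r=1$ or every $\psi_a$ is a point.
\end{proposition}

\begin{proof}
Let $(g_a,K^a)$ be the data of $\psi_a$. Differentiating \eqref{eq:Psi} shows
that $\Psi$ is Legendrian, with metric and cubic form
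\[
g=\sum\alpha_a^2(dx_a^2+g_a),\ \
K=\sum\alpha_a^2(dx_a^3+3\,dx_a\,g_a+K^a).
\]
Thus $g$ is the product of a flat metric of dimension $r-1$ and the metrics
$\alpha_a^2g_a$, and $K$ is parallel. The assertions on the curvature follow. A
product of two immersions from Example \ref{exa:1.2} again belongs to that
example, so the converse follows from Theorem B by induction on $n$.
\end{proof}

\section{Legendrian submanifolds with parallel Ricci tensor}\label{sect:4}

\subsection{Conformal Maslov form and parallel Ricci tensor}\label{sect:4.1}~

In this subsection, $M^n\subset\mathbb S^{2n+1}$ $(n\geq2)$ is Legendrian,
$\nabla V=\rho I$ and $\nabla\Ric=0$.

\begin{proposition}\label{pro:V}
The vector field $V$ is parallel.
\end{proposition}

\begin{proof}
Suppose not, and restrict to a connected open set where $\rho\neq0$. We have
$R(X,Y)V=X(\rho)Y-Y(\rho)X$. Hence $\Ric V=-(n-1)\nabla\rho$ and
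$\rho\Ric=-(n-1)\operatorname{Hess}\rho$. If $\Ric$ had two distinct
eigenvalues, $R(X,Y)$ would vanish for $X,Y$ in different eigenbundles. This
would give $d\rho=0$ and then $\Ric=0$, which is absurd. So $\Ric=(n-1)cI$ for a
constant $c$, and $\nabla\rho=-cV$. Put $\beta=c-1$ and
\[
\mathcal D(X,Y):=R(X,Y)-c\,X\wedge Y=[K_X,K_Y]-\beta X\wedge Y.
\]
Then $S=K_V-(n-1)\beta I$, the curvature tensor $\mathcal D$ is Ricci-flat, and
$\mathcal D(V,\cdot)=0$. The derivative of the last identity is
$[B_X,K_Y]+[K_V,P_{XY}]=\beta\rho X\wedge Y$. We antisymmetrize it in $X,Y$. We
also set $Y=e_i$, apply it to $e_i$ and use Lemma \ref{lem:B}. The results are
\begin{gather}
[B_X,K_Y]+[K_X,B_Y]=2\beta\rho\,X\wedge Y,\label{eq:E1}\\
\tr(B_XK_Z)=\tfrac12B(X,Z,V)+\rho S(X,Z).\label{eq:E2}
\end{gather}

By Theorem A, $\mathcal D\not\equiv0$. Fix a point at which $\mathcal D\neq0$
and near which the eigenvalues of $K_V$ have constant multiplicities. Let $W$ be
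an irreducible invariant subspace of the operators $\mathcal D(\cdot,\cdot)$ on
which they do not all vanish, and let $k=\dim W\geq2$. Below, $X,Y\in W$ and
$a,b\in W^\perp$. The curvature symmetries give $\mathcal D(X,a)=0$ and
$\mathcal D(X,Y)a=\mathcal D(a,b)X=0$. So the operators $\mathcal D(X,Y)$ act
irreducibly on $W$ and have common kernel $W^\perp$. In particular
$V\in W^\perp$.

By the Jacobi identity and the symmetry of $K$, the cyclic sum of
$[\mathcal D(X,Y),K_a]$ over $X,Y,a$ vanishes; compare
\cite[(2.11)]{CHMV21}. Hence $K_a$ commutes with every $\mathcal D(X,Y)$, and
there is $\zeta\in W^\perp$ with
\[
K_aX=\ip a\zeta X,\ \ K(X,Y)=K'(X,Y)+\ip XY\zeta,\ \ K'(X,Y)\in W.
\]
Put $\kappa=\|\zeta\|^2-\beta$ and let $\pi$ be the projection onto $W$. The
equation $\mathcal D(X,a)b=0$ gives
\begin{equation}\label{eq:Kz}
K_\zeta=\beta I+\zeta\otimes\zeta+\kappa\pi.
\end{equation}
On $W$ we have $\mathcal D(X,Y)=[K'_X,K'_Y]+\kappa X\wedge Y$ and
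$\tr K'_X=\ip VX=0$. Ricci-flatness gives $\tr(K'_XK'_Y)=(k-1)\kappa\ip XY$, and
$\kappa>0$ because $\mathcal D|_W\neq0$. With $\sigma=(k+1)\kappa$ we obtain
$S|_W=(\sigma+2\beta)I$.

Let $\mu$ be the local eigenvalue function of $K_V$ that equals $\ip V\zeta$ at
our point, and put $w=\nabla\mu$. Then $B(X,Y,\cdot)=\ip XYw$, and
$w\in W^\perp$ by the symmetry of $B$. Evaluating \eqref{eq:E1} on a plane of
$W$, and \eqref{eq:E2} at a unit vector $X=Z\in W$, we get
$\ip w\zeta=\beta\rho$ and $2\ip w\zeta=\frac12\ip wV+\rho(\sigma+2\beta)$. Thus
$\ip wV=-2\rho\sigma$, and $w\neq0$.

Next take $Y=a$ in \eqref{eq:E1}, apply it to $b$, pair with $X$, and average
over an orthonormal basis of $W$. This gives
\[
B(a,b,\zeta)=2\beta\rho\ip ab-K(a,b,w)+\ip a\zeta\ip bw+\ip aw\ip b\zeta.
\]
We use this with $b=\zeta$ and $b=V$, together with \eqref{eq:Kz} and
$\tr B_a=2\rho\ip aV$, and find
\begin{align*}
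\tr(B_aK_\zeta)&=\ip a{2\beta\rho V+2\beta\rho\zeta+\sigma w},\\
B(a,\zeta,V)&=\ip a{2\beta\rho V-2\rho\sigma\zeta-(K_V-\mu)w},\\
S(a,\zeta)&=\ip a{(\sigma+2\beta)\zeta+\beta V}.
\end{align*}
Now \eqref{eq:E2} yields $(K_V-\mu)w=-2\sigma w$, that is,
$Sw=(2\beta-\sigma)w$. Therefore
\begin{align*}
\|K_w-w\otimes\zeta-\zeta\otimes w\|^2
&=S(w,w)-4K(w,w,\zeta)+2\|w\|^2\|\zeta\|^2+2\ip w\zeta^2\\
&=(2\kappa-\sigma)\|w\|^2-2\ip w\zeta^2<0,
\end{align*}
a contradiction.
\end{proof}

We call $(g,K)$ an \textit{Einstein pair} if $K$ and $\nabla K$ are totally
symmetric, \eqref{eq:Gauss} holds with a constant $\epsilon>0$, and
\begin{equation}\label{eq:pair}
\tr K_a=0,\ \ \tr(K_aK_b)=\delta_{ab}.
\end{equation}
Up to scale, these are the data of the Einstein minimal Legendrian submanifolds
that are not totally geodesic.

On the universal cover of $M^n$, write $TM=W_0\oplus\cdots\oplus W_r$, where the
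holonomy is trivial on $W_0$ and irreducible on the other summands. This
decomposition is unique up to order, and the holonomy group is a product of
subgroups each acting on one summand only \cite[Chapter IV, Theorem 5.4]{KN63}.

\begin{proposition}\label{pro:split}
The tensor $P$ is the sum of its restrictions to $W_1,\ldots,W_r$. For each
$j\geq1$, either the cubic form $K$ vanishes on $W_j$, or there is a constant
$s_j>0$ such that $s_jg$ and the $W_j$-component of $K$ form an Einstein pair on
every leaf of $W_j$.
\end{proposition}

\begin{proof}
Since $V$ is parallel, $\tr P_{ab}=0$ and $R(\cdot,V)=0$. So $\Delta(K_V)=0$ by
\eqref{eq:U}. By \eqref{eq:Ric}, the function
$\|K_V\|^2=(n-1)\|V\|^2+\ip{K_VV}V$ is then harmonic. Hence $B=\nabla(K_V)=0$.
Lemma \ref{lem:B} and one differentiation give
\begin{equation}\label{eq:basic}
\tr P_{ab}=0,\ \ \tr(P_{ab}K_c)=0,\ \ \tr((\nabla_dP_{ab})K_c)=-N_{abcd}.
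\end{equation}
Consequently,
\begin{equation}\label{eq:UK}
U_{ab|cij}K_{ijd}=N_{acbd}-N_{bcad}.
\end{equation}
Let $W$ be any parallel subbundle. For $e_a\in W$ and $e_b\perp W$ the left side
vanishes. Set $c=a$, $d=b$ and sum over such indices. Since $P$ is traceless,
\[
\sum_{e_a\in W,\ e_b\perp W}\|P_{ab}\|^2=-\Big\|\sum_{e_a\in W}P_{aa}\Big\|^2,
\]
so both sides vanish. Applied to the $W_j$ and to the parallel lines in $W_0$,
this proves the first assertion.

It follows that the components $K(X,a,\cdot)$ with $X\in W_j$, $a\perp W_j$ form
a parallel tensor. Holonomy invariance gives $K_aX=\ip a{\zeta_j}X$ for a
parallel field $\zeta_j\perp W_j$. So the $W_j$-component $K'$ of $K$ satisfies
\eqref{eq:Gauss} with $\epsilon=1+\|\zeta_j\|^2$. It is traceless because
$V\in W_0$. As $\Ric$ is a constant multiple of $g$ on $W_j$, \eqref{eq:Ric}
gives $\tr(K'_XK'_Y)=s_j\ip XY$ for a constant $s_j\geq0$.
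\end{proof}

\subsection{Basic identities for Einstein pairs}\label{sect:4.2}~

For the rest of Section \ref{sect:4}, $(g,K)$ is an Einstein pair of dimension
$n$. By Lemma \ref{lem:B} it satisfies \eqref{eq:basic} and \eqref{eq:UK}. In
particular, \emph{a contraction vanishes whenever a factor $P$ shares two indices
with one factor $K$}. We use this rule without further mention. Put
\[
p=\|P\|^2,\ \ u=\|U\|^2,\ \ I_0=N_{abcd}K_{acx}K_{bdx}.
\]

Let $A\otimes A'$ act on matrices by $E\mapsto AE(A')^{t}$. A sum
$\sum A_\nu\otimes A'_\nu$ that is invariant under interchange of the factors
preserves the space $\Lambda^2$ of skew matrices. Its trace on $\Lambda^2$ is
\begin{equation}\label{eq:Tr}
\Tr\sum A_\nu\otimes A'_\nu
=\tfrac12\sum\{\tr A_\nu\tr A'_\nu-\tr(A_\nu A'_\nu)\}.
\end{equation}
Define self-adjoint operators on $\Lambda^2$ by $\mathcal C=K_x\otimes K_x$ and
$\mathcal P=P_{xy}\otimes P_{xy}$. Then \eqref{eq:Gauss} says that
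$R(X,Y)=(\mathcal C+\epsilon)(X\wedge Y)$, and \eqref{eq:Tr} gives
\begin{equation}\label{eq:TrP}
2\Tr\mathcal P=-p,\ \ 2\Tr(\mathcal{PC})=-I_0.
\end{equation}

\begin{lemma}\label{lem:op}
One has
\begin{gather}
\mathcal P=(1-2\mathcal C)(\mathcal C+\epsilon),\label{eq:op}\\
u+6\epsilon p=-6I_0\leq p,\label{eq:u}\\
\tfrac14\|\nabla R\|^2=\Tr(\nabla_a\mathcal C\,\nabla_a\mathcal C)
=p-2I_0\geq p.\label{eq:dR}
\end{gather}
\end{lemma}

\begin{proof}
For skew $A$, \eqref{eq:pair} gives
$(A\cdot K)_{cij}K_{ijd}=(A-2\mathcal CA)_{cd}$. The right side of
\eqref{eq:UK} is $\mathcal P(e_a\wedge e_b)_{cd}$, so \eqref{eq:op} follows.
Moreover $\|A\cdot K\|^2=3\ip{A-2\mathcal CA}A$. Hence
\[
u=12\Tr(\mathcal P(\mathcal C+\epsilon))=-6I_0-6\epsilon p.
\]
Permuting the indices of $K_{abx}P_{xcde}$ produces ten tensors, labelled by the
pair of free indices on $K$. Two of them have inner product $p$, $I_0$ or $0$
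according as their labels share two, one or no indices. Their sum has squared
norm $10p+60I_0$, which proves \eqref{eq:u}. Finally,
$\nabla_a\mathcal C=P_{ax}\otimes K_x+K_x\otimes P_{ax}$, and \eqref{eq:Tr} gives
\[
\Tr(\nabla_a\mathcal C\,\nabla_a\mathcal C)
=p-\tr(P_{ax}P_{ay}K_xK_y)-\tr(P_{ax}K_yK_xP_{ay})=p-2I_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:22}
One has $\frac14\Delta p\geq3p+(n-5)I_0$. In particular,
$\Delta p\geq\frac23p$ if $n\leq22$.
\end{lemma}

\begin{proof}
Put $Z=\Delta K$ and $m=3-(n+1)\epsilon$. By \eqref{eq:U},
$Z_{bde}=U_{ab|ade}=(2\Theta-mK)_{bde}$. Since $\|K\|^2=n$,
\begin{equation}\label{eq:p}
p=-\ip ZK=mn-2\ip\Theta K.
\end{equation}
The four factors $K$ enter $\ip\Theta K$ symmetrically, so
$\nabla_ap=-8\Theta_{bcd}P_{abcd}=-4Z_{bcd}P_{abcd}$. As
$\ip{\nabla\Theta}P=3I_0$, we get $\frac14\Delta p=mp-6I_0-\|Z\|^2$. The tensor
$Z$ is symmetric and traceless, so $Z'_{ab|cde}=((e_a\wedge e_b)\cdot Z)_{cde}$
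satisfies $\|Z'\|^2=6(n+1)\|Z\|^2$ and $\ip U{Z'}=6\|Z\|^2$. The Cauchy--Schwarz
inequality gives
\[
\|Z\|^2\leq\tfrac{n+1}6u=-(n+1)(I_0+\epsilon p).
\]
This proves the first claim. The second follows from $-p/6\leq I_0\leq0$.
\end{proof}

\subsection{A divergence identity}\label{sect:4.3}~

We now prove an inequality that holds in all dimensions. Let $G$ be the total
symmetrization of $N$, and put $\tilde N=N-G$. The symmetrization of $\tilde N$
in any three indices is zero. Define
\[
D_{xcde}=K_{xab}\nabla_aP_{bcde},\ \ F=D+G,
\]
and let $\bar F$ be the total symmetrization of $F$. By \eqref{eq:basic},
$F_{xcde}$ is the symmetrization of $K_{xab}U_{ac|bde}$ in $c,d,e$. Hence, for a
tangent vector $v$, \eqref{eq:U} gives
\begin{equation}\label{eq:F}
\bar F_{vvvv}=2\tr K_v^4-3\Theta_{vvx}K_{vvx}+(1+\epsilon)K_{vvx}K_{vvx}
-2\epsilon\|v\|^4.
\end{equation}
Let $Q^i$ be the tensor $\nabla P$ with the differentiation in the $i$-th slot,
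so that $Q^1_{abcde}=\nabla_aP_{bcde},\ \ldots,\ Q^5_{abcde}=\nabla_eP_{abcd}$.

\begin{lemma}\label{lem:F}
One has $\|\bar F\|^2\leq\frac7{24}u$.
\end{lemma}

\begin{proof}
Since $\|Q^i-Q^j\|^2=u$ for $i\neq j$, we have
$\|\sum t_iQ^i\|^2=\frac u2\sum t_i^2$ whenever $\sum t_i=0$. The contractions
$K_{xab}Q^i_{abcde}$ for $i=1,\ldots,5$ are
\[
D_{xcde},\ \ D_{xcde},\ \ -N_{xcde},\ \ -N_{xdce},\ \ -N_{xecd}.
\]
So $F$ is the contraction of $\frac12(Q^1+Q^2)-\frac13(Q^3+Q^4+Q^5)$. The
matrices $K_x$ are orthonormal, and Bessel's inequality gives
$\|F\|^2\leq\frac5{12}u$.

Next let $A=\frac12(Q^1+Q^2-Q^3-Q^4)$. Then $A_{cdabe}=-A_{abcde}$ and
$K_{xab}A_{abcde}=F_{xcde}-\frac12\tilde N_{xecd}$. The tensor
$\hat A_{abcdef}=A_{abcdx}K_{xef}$ therefore satisfies
\[
\|\hat A\|^2=\tfrac12u,\ \
\hat A_{abcdef}\hat A_{cdefab}=-F_{zcdx}F_{xcdz}-\tfrac14\|\tilde N\|^2.
\]
Expanding the squared norm of
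$\hat A_{abcdef}+\hat A_{cdefab}+\hat A_{efabcd}$ shows that
$F_{zcdx}F_{xcdz}\leq\frac14u$. Thus
$\|\bar F\|^2=\frac14\|F\|^2+\frac34F_{zcdx}F_{xcdz}\leq\frac7{24}u$.
\end{proof}

Put $L_{ab|cd}=\tr(P_{ab}K_cK_d)$, which is symmetric in $a,b$ and in $c,d$. We
need the contractions $q=\Tr\mathcal P^2\geq0$ and
\begin{gather*}
I_1=L_{ab|cd}L_{ab|cd}=N_{abcd}\tr(K_aK_bK_cK_d),\ \
I_2=L_{ab|cd}L_{ac|bd},\ \ I_3=L_{ab|cd}L_{cd|ab},\\
I_4=N_{abcd}\tr(K_aK_cK_bK_d),\ \ I_5=N_{abcd}K_{acx}\Theta_{bdx},\\
I_6=P_{iabc}P_{idef}K_{adx}K_{bey}K_{cfz}K_{xyz}.
\end{gather*}
The tensor $L_{ab|cd}+L_{cd|ab}-L_{ac|bd}-L_{bd|ac}$ has squared norm
$4(I_1-2I_2+I_3)$, so $I_1-2I_2+I_3\geq0$.

\begin{proposition}\label{pro:div}
The vector field $\mathcal J_e=-K_{eax}P_{abcd}(2G+4\bar F)_{xbcd}$ satisfies
\begin{equation}\label{eq:div}
\begin{aligned}
\dv\mathcal J={}&5\|G\|^2-\ip G{\bar F}-4\|\bar F\|^2\\
&+6q+6(I_1-2I_2+I_3)+(1+2\epsilon)p+\tfrac12u.
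\end{aligned}
\end{equation}
Consequently, $\dv\mathcal J\geq\frac3{10}p$. Moreover,
$\|\mathcal J\|\leq C(n,\epsilon)p$.
\end{proposition}

\begin{proof}
\emph{Step 1: algebraic relations.} By \eqref{eq:Tr},
\[
2q=\|N\|^2-N_{abcd}N_{acbd}=\tfrac32\|\tilde N\|^2,\ \
2\Tr(\mathcal{PC}^2)=I_1-I_4.
\]
Multiply \eqref{eq:op} by $\mathcal P$, take the trace and use \eqref{eq:TrP}.
We obtain
\begin{equation}\label{eq:a1}
\|N\|^2=\|G\|^2+\tfrac43q,\ \
I_4=I_1+q+\tfrac\epsilon2p+\tfrac{1-2\epsilon}2I_0.
\end{equation}
Pairing the polarization of \eqref{eq:F} with $N$ gives
\begin{equation}\label{eq:a2}
\ip G{\bar F}=\tfrac43I_1+\tfrac23I_4-2I_5+\tfrac23(1+\epsilon)I_0
-\tfrac43\epsilon p.
\end{equation}

\emph{Step 2: the terms containing $\nabla P$.} Put
$Y_{abcde}=\tr(P_{ab}K_cP_{de})$ and $w_i=\ip{Q^i}Y$. Differentiating
\eqref{eq:op} and pairing with $\nabla\mathcal C$, we get from \eqref{eq:dR}
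\begin{equation}\label{eq:dop}
\Tr(\nabla_a\mathcal P\,\nabla_a\mathcal C)
=(1-2\epsilon)(p-2I_0)-4\Tr(\mathcal C\,\nabla_a\mathcal C\,\nabla_a\mathcal C).
\end{equation}
Both traces are computed from \eqref{eq:Tr}. Writing
$P_{ij;a}=\nabla_aP_{ij}$, we have
\begin{align*}
\Tr(\nabla_a\mathcal P\,\nabla_a\mathcal C)
&=\tr(P_{ij;a}K_x)\tr(P_{ij}P_{ax})-2\tr(P_{ij;a}P_{ax}P_{ij}K_x)\\
&=-\|N\|^2-2w_1,\\
\Tr(\mathcal C\,\nabla_a\mathcal C\,\nabla_a\mathcal C)
&=\tr(K_zP_{ax}P_{ay})\Theta_{xyz}+L_{ax|yz}L_{ay|xz}\\
&\quad-\tr(K_zP_{ax}P_{ay}K_zK_xK_y)-\tr(K_zP_{ax}K_yK_zK_xP_{ay})\\
&=I_5+I_2-I_4-I_6.
\end{align*}
Next, $w_3-w_1=U_{ca|bde}Y_{abcde}$. Among the terms of $U_{ca|bde}$ in
\eqref{eq:U}, those that pair nontrivially with $Y$ are
\[
K_{cdx}K_{xay}K_{yeb}-K_{adx}K_{xcy}K_{yeb}-\epsilon\delta_{ad}K_{ceb}
\]
and the three obtained by interchanging $d$ and $e$. Hence
$w_3-w_1=2(I_2-I_6-\epsilon I_0)$. With \eqref{eq:dop}, this gives
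\begin{equation}\label{eq:w}
-2w_3=\|N\|^2+(1-2\epsilon)p-(2-8\epsilon)I_0-8I_2+4I_4-4I_5+8I_6.
\end{equation}

\emph{Step 3: the divergence.} For a $4$-tensor $E$ put
$\Lambda(E)=K_{eax}P_{abcd}\nabla_eE_{xbcd}$. This depends only on the
symmetrization of $E_{xbcd}$ in $b,c,d$. If $E$ is totally symmetric, then
\begin{equation}\label{eq:divE}
\nabla_e(K_{eax}P_{abcd}E_{xbcd})=\ip{\bar F-G}E+\Lambda(E).
\end{equation}
The product rule gives
\begin{align*}
&\Lambda(G)=\Lambda(N)=D_{abij}N_{abij}+w_3=\ip{\bar F-G}G+w_3,\\
&\Lambda(\tr(K_xK_bK_cK_d))=0+I_2+I_6+I_2,\\
&\Lambda(K_{xby}\Theta_{ycd})=L_{cd|ey}(L_{ey|cd}+L_{ec|yd}+L_{ed|yc})=I_3+2I_2,\\
&\Lambda(\Theta_{xby}K_{ycd})=I_5,\ \ \Lambda(K_{xby}K_{ycd})=I_0.
\end{align*}
The quartic $\Theta_{vvx}K_{vvx}$ in \eqref{eq:F} is represented by
$\frac12(K_{xby}\Theta_{ycd}+\Theta_{xby}K_{ycd})$. Therefore
\[
\Lambda(\bar F)=(1+\epsilon)I_0+I_2-\tfrac32I_3-\tfrac32I_5+2I_6.
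\]
By \eqref{eq:divE},
$\dv\mathcal J=4\|G\|^2-4\|\bar F\|^2-2w_3-4\Lambda(\bar F)$. When we insert
\eqref{eq:w}, the terms $I_6$ cancel, and
\begin{align*}
\dv\mathcal J={}&5\|G\|^2-4\|\bar F\|^2+\tfrac43q+(1-2\epsilon)p
-(6-4\epsilon)I_0\\
&-12I_2+6I_3+4I_4+2I_5.
\end{align*}
Eliminating $I_5$ by \eqref{eq:a2} and then $I_4$ by \eqref{eq:a1} leaves
\[
\dv\mathcal J=5\|G\|^2-\ip G{\bar F}-4\|\bar F\|^2+6q+6(I_1-2I_2+I_3)
+(1-\epsilon)p-3I_0.
\]
By \eqref{eq:u}, this is \eqref{eq:div}.

\emph{Step 4: the estimates.} We have
$5\|G\|^2-\ip G{\bar F}\geq-\frac1{20}\|\bar F\|^2$. Lemma \ref{lem:F} and the
bound $u\leq p$ from \eqref{eq:u} now give
\[
\dv\mathcal J\geq p+\tfrac12u-\tfrac{81}{20}\cdot\tfrac7{24}u
=p-\tfrac{109}{160}u\geq\tfrac3{10}p.
\]
Finally, $\|G\|\leq p$ and $\|\bar F\|\leq\sqrt p$, while $p\leq C(n,\epsilon)$
by \eqref{eq:p}. The bound for $\|\mathcal J\|$ follows.
\end{proof}

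\subsection{A local maximum principle and complete extensions}\label{sect:4.4}~

To apply these inequalities on a small piece of a submanifold, we maximize over
all solutions at once. Fix $n$ and $\epsilon$. A \textit{formal pair} consists of
power series $g_{ij},K_{ijk}\in\mathbb R[[x_1,\ldots,x_n]]$, with $(g_{ij}(0))$
positive definite, that satisfy the equations of an Einstein pair. The Taylor
series of an Einstein pair at any point is a formal pair. An \textit{invariant}
is a linear combination of complete contractions of products of the tensors
$\nabla^kK$. The preceding inequalities hold at the origin of any formal pair,
because their proofs use only differentiation and linear algebra at one point.

Since $\dv R=0$, for a tensor $A$ of rank $j$ the commutator $[\Delta,\nabla]A$
is a sum of $2j+1$ double contractions of $R\otimes\nabla A$. Also, $\Delta K$ is
a sum of three double contractions of $R\otimes K$. By the Leibniz rule,
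\begin{equation}\label{eq:comm}
\Delta\nabla^kK=\sum_{i=0}^k\nabla^iR*\nabla^{k-i}K,
\end{equation}
where the $i$-th term is a sum of at most $C(k+1)^2\binom ki$ double
contractions.

We need two results from algebra.
\begin{enumerate}
\item[(T)] (Tressl \cite{Tre02}.) Let $\mathcal A$ be a domain that is a
differentially finitely generated $\mathbb R$-algebra for finitely many commuting
$\mathbb R$-linear derivations. Then there are a finitely generated subalgebra
$\mathcal B$ and $0\neq b\in\mathcal B$ such that $\mathcal A[b^{-1}]$ is a
polynomial ring over $\mathcal B[b^{-1}]$, possibly in infinitely many variables.
\item[(AL)] (Artin--Lang; see \cite[Section 4.1]{BCR98}.) Given finitely many
positive elements of a finitely generated $\mathbb R$-algebra that is an ordered
domain, some $\mathbb R$-algebra homomorphism to $\mathbb R$ is positive on all
of them.
\end{enumerate}
The combination of (T) with the Taylor homomorphism below is known in
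differential algebra; see \cite{LT24}.

\begin{lemma}\label{lem:max}
Suppose that formal pairs exist, and let $f$ be an invariant. Then $f(0)$ attains
a maximum on the set of formal pairs, and every maximizer satisfies
$\Delta f(0)\leq0$.
\end{lemma}

\begin{proof}
We have $\|K\|^2=n$ and
$\|\nabla^{k+1}K\|^2=\frac12\Delta\|\nabla^kK\|^2-\ip{\Delta\nabla^kK}{\nabla^kK}$.
By \eqref{eq:comm}, \eqref{eq:Gauss} and induction, $\|\nabla^{k+1}K\|^2$ equals
a universal invariant involving only $K,\ldots,\nabla^kK$. So each
$\|\nabla^kK\|(0)$ is bounded on the set of formal pairs. In formal normal
coordinates, every coefficient of $g_{ij}$ and $K_{ijk}$ is a universal
polynomial in the $\nabla^kK(0)$, and is therefore bounded. The formal pairs in
normal coordinates form a closed set for coefficientwise convergence. This set is
compact by Tychonoff's theorem, so the maximum $f_0$ is attained.

Suppose that $\Delta f(0)>0$ at a maximizer. After a linear change of
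coordinates, the restriction of $f-f_0$ to the $x_1$-axis has a positive lowest
order term. Order $\mathbb R[[x]]$ by the sign of the first nonzero coefficient,
with the monomials $x^\nu$ listed lexicographically in $(\nu_n,\ldots,\nu_1)$.
Then $f-f_0$ and the leading principal minors of $(g_{ij})$ are positive.

Let $\mathcal A\subset\mathbb R[[x]]$ be the algebra generated by $g_{ij}$,
$K_{ijk}$, $1/\det g$ and all their partial derivatives. By (T), the positive
elements just listed lie in a finitely generated subalgebra over which
$\mathcal A[b^{-1}]$ is a polynomial ring. Apply (AL) to this subalgebra and send
the remaining variables to zero. We obtain a homomorphism
$\chi:\mathcal A\to\mathbb R$ that is positive on these elements. The Taylor map
\[
\mathcal A\to\mathbb R[[x]],\ \ a\mapsto\sum_\nu\chi(\partial^\nu a)\,x^\nu/\nu!,
\]
is an $\mathbb R$-algebra homomorphism commuting with all $\partial_i$. The
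equations of an Einstein pair are polynomial relations, with constant
coefficients, among the generators of $\mathcal A$. So the image of $(g,K)$ is a
formal pair. For this pair $f(0)=\chi(f)>f_0$, a contradiction.
\end{proof}

The next result is analogous to Hulin's extension theorem for K\"ahler--Einstein
submanifolds \cite{Hul96}. Its proof uses a Bernstein estimate of the kind found
in \cite{Ban87}.

\begin{proposition}\label{pro:ext}
Every germ of an Einstein pair is the germ of a complete Einstein pair.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n$ and $\epsilon$. For $t\geq0$ and an
integer $m\geq1$, put
\[
b_k=\frac{t^k}{k!}\|\nabla^kK\|,\ \ \Phi=\sum_{k\leq m}(k+1)^2b_k^2,\ \
\Omega=\sum_{k\leq m}(k+1)^4b_k^2.
\]
Then $b_0^2=n$ and $(\sum_{k\leq m}b_k)^2\leq2\Phi$. For $t>0$, \eqref{eq:comm}
and \eqref{eq:Gauss} give, at the origin of any formal pair,
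\begin{align*}
\tfrac12\Delta\Phi&\geq t^{-2}\sum_{k\leq m}(k+1)^4b_{k+1}^2
-C\sum_{k\leq m}(k+1)^4b_k\sum_{i+j+l=k}b_ib_jb_l\\
&\geq\frac{\Omega-n}{16t^2}-18C\,\Phi\,\Omega.
\end{align*}
The last step uses $(k+1)^2\leq3\{(i+1)^2+(j+1)^2+(l+1)^2\}$ and Young's
convolution inequality. The maximum of $\Phi(0)$ over all formal pairs is
continuous in $t$ and equals $n$ at $t=0$. If it equals $2n$, then
$\Omega\geq2n$ at a maximizer, and Lemma \ref{lem:max} gives
$1/(32t^2)\leq36Cn$. Hence $\Phi(0)<2n$ for some $t=t_0>0$ independent of $m$. So
every Einstein pair satisfies, at every point and for all $k$,
\[
\|\nabla^kK\|\leq\sqrt{2n}\,k!\,t_0^{-k}.
\]

Take normal coordinates $x$ and a radially parallel orthonormal frame. By Taylor's
formula along geodesics, $K=\sum_k\frac1{k!}\nabla^k_{x,\ldots,x}K(0)$ near $0$.
This series is holomorphic and bounded on the complex ball $\|x\|<t_0/2$. The
same holds for $R$ by \eqref{eq:Gauss}. It then holds for the dual coframe, which
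is obtained from $R$ by solving the linear Jacobi equation along rays. The
coframe stays invertible on a ball of some uniform radius $r_0$. Thus every germ
is analytic and extends, as an Einstein pair, to a geodesic ball of radius $r_0$.

Realize the given germ as a Legendrian submanifold of the sphere of curvature
$\epsilon$. Let $\hat M$ be its connected component in the space of germs of
analytic $n$-dimensional submanifolds of that sphere. By the identity theorem,
$\hat M$ is a Hausdorff manifold, its natural immersion is Legendrian, and it
carries an Einstein pair. Geodesics from each of its points are defined up to
length $r_0$, so $\hat M$ is complete.
\end{proof}

\section{Proofs of the main theorems}\label{sect:5}

We first collect the consequences of Section \ref{sect:4} for a single factor.

\begin{theorem}\label{thm:5.1}
An Einstein pair of dimension $n$, not necessarily complete, has $P=0$ if
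$\nabla R=0$, if $n\leq22$, or if $\Ric\geq0$.
\end{theorem}

\begin{proof}
The first case follows from \eqref{eq:dR}. If $n\leq22$, take a formal pair that
maximizes $p(0)$. Lemmas \ref{lem:22} and \ref{lem:max} give
$\frac23p(0)\leq\Delta p(0)\leq0$. So the maximum is zero, and $p$ vanishes on
every Einstein pair.

Let $\Ric\geq0$. By Proposition \ref{pro:ext} we may assume that the metric is
complete. The volume growth is then at most polynomial by Bishop's theorem, and
$p$ and $\mathcal J$ are bounded. Let $d$ be the distance from a point and let
$\delta>0$. Proposition \ref{pro:div} and integration by parts give
\[
\tfrac3{10}\int e^{-\delta d}p\leq\int e^{-\delta d}\dv\mathcal J
\leq\delta\int e^{-\delta d}\|\mathcal J\|\leq C\delta\int e^{-\delta d}p<\infty.
\]
For small $\delta$ this forces $p=0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:1.1}}\label{sect:5.1}~

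If $\nabla R=0$, then the Ricci tensor is parallel and Proposition
\ref{pro:split} applies. The leaves of each $W_j$ are locally symmetric, so $P$
vanishes on each $W_j$ by Theorem \ref{thm:5.1}. Hence $P=0$. Proposition
\ref{pro:ex} gives the classification and its converse.\qed

\subsection{Completion of the proof of Theorem \ref{thm:1.2}}\label{sect:5.2}~

Conditions $(b)$ and $(c)$ pass to the leaves of each $W_j$. In these cases $P=0$
by Proposition \ref{pro:split} and Theorem \ref{thm:5.1}.

Now let $M^n$ be closed. For each $j$ with $s_j>0$, the fields of Proposition
\ref{pro:div} on the leaves of $W_j$ form a smooth vector field $\mathcal J^j$ on
the universal cover. Since $W_j$ is parallel, its divergence equals its leafwise
divergence. Deck transformations preserve $g$ and $K$, so they permute these
fields, and $\sum_j\mathcal J^j$ descends to $M^n$. By Propositions
\ref{pro:split} and \ref{pro:div}, the divergence of this field is nonnegative,
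and it is positive wherever $P\neq0$. The divergence theorem gives $P=0$.

In all three cases, Proposition \ref{pro:ex} completes the proof. Its last
assertion also gives Corollary \ref{cor:1.1}.\qed

\end{document}
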